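\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ls}{\mathcal L^s}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{(-\Delta)^s}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\supp}{supp}

\title{Prescribed conditions at infinity\\ for fractional parabolic and elliptic equations\\ with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the necessary and sufficient condition on a positive continuous coefficient $a$ under which a time-dependent limit at infinity can be prescribed for the equation $\partial_tu=-a\D u+cu+f$. With no assumption on the behaviour of $a$ at infinity, we then describe all bounded solutions and, for $f=0$, all nonnegative solutions. The latter are determined by the initial datum and at most one measure on the time axis. Elliptic equations and large time behaviour are treated as well.
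\end{abstract}

\section{Introduction}
This paper deals with the nonlocal Cauchy problem
\begin{equation}\label{P}
\begin{cases}
\partial_tu=-a\,\D u+cu+f&\text{in }\R^N\times(0,T),\\
u=u_0&\text{in }\R^N\times\{0\},
\end{cases}
\end{equation}
and with its stationary counterpart
\begin{equation}\label{El}
a\,\D u-cu=f\quad\text{in }\R^N.
\end{equation}
Here $s\in(0,1)$, $N>2s$, the functions $c$ and $f$ of $x$ are bounded and continuous, and $a$ is any positive continuous function of $x$. We ask which data can be assigned at spatial infinity.

\medskip
\noindent{\bf (a) Parabolic problems.} Punzo and Valdinoci \cite[Theorem 2.7]{PV} considered locally H\"older coefficients satisfying
\begin{equation}\label{H0}
a(x)\ge C_0(1+|x|^2)^{\alpha/2}\quad\text{for some }C_0>0,\ \alpha>2s.
\end{equation}
They proved that, if $g\in C([0,T])$ and $u_0(x)\to g(0)$ as $|x|\to\infty$, then exactly one solution of \eqref{P} satisfies
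\begin{equation}\label{lim}
\lim_{|x|\to\infty}u(x,t)=g(t)\quad\text{uniformly in }t.
\end{equation}
See \cite{GMP} for $s=1$, \cite{PT} for the fractional porous medium equation, and \cite{PV1} for uniqueness when $a$ grows slowly. We go beyond this result in three steps.

First, we show that its conclusion holds \emph{if and only if}
\begin{equation}\label{Hinf}
\lim_{|x|\to\infty}\int_{\R^N}\frac{dy}{a(y)\,|x-y|^{N-2s}}=0
\end{equation}
(Theorem \ref{T1}). This condition does not even require $a$ to tend to infinity.

Second, we drop \eqref{Hinf}. If a certain series $\W(a)$ of Wiener type diverges, then \eqref{P} has only one bounded solution. If it converges, then every bounded solution has a trace $g\in L^\infty(0,T)$ at infinity, and every $g$ is the trace of exactly one bounded solution (Theorem \ref{T2}).

Third, we drop boundedness. For \emph{every} $a$ there is a single kernel $q$, possibly zero, such that each nonnegative solution with $f=0$ is the sum of the minimal solution and of
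\[
\int q(x,t-r)\,d\nu(r),
\]
where $\nu$ is a nonnegative measure (Theorem \ref{T3}). So, however irregular $a$ is, infinity acts as at most one boundary point. This is our main result. If $a$ varies by a bounded factor on dyadic annuli, one integral test settles all three questions (Theorem \ref{T4}). For instance, let $a=(e+|x|)^{2s}\log^\beta(e+|x|)$. Then \eqref{lim} can be prescribed when $\beta>1$, while for $\beta\le1$ nonnegative solutions with $f=0$ are determined by $u_0$ alone.

\smallskip
Let us place these results in the literature. Uniqueness of bounded solutions is classically equivalent to non-explosion of the associated process; see \cite{Gr}, and \cite{CH} for fractional operators on manifolds. For $N=1$ an explosion test is given in \cite{DK}. Criteria that ask for integrability outside some thin set appear in \cite{GH,BCBF,BDK}, and our Proposition \ref{wiener} is an explicit form of them. Condition \eqref{Hinf} says that the mean lifetime vanishes at infinity. This property is used in the study of compact semigroups, and its equivalence with the decay of the $1$-resolvent, which also enters our proof, is noted in \cite[Remark 2.1]{Ma}.

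Widder's theorem for $a\equiv1$, $c\equiv0$, in which case $q\equiv0$, is due to Barrios, Peral, Soria and Valdinoci \cite{BPSV}; see \cite{GQSV} for other L\'evy operators. Representations with a lateral boundary term are known for the fractional heat equation in Lipschitz sets \cite{ABR}, and for second order equations under a semismallness assumption \cite{MM}. We know of no earlier one for \eqref{P} with unrestricted $a$.

The proof of Theorem \ref{T3} starts from an estimate modelled on the elliptic boundary Harnack inequality of \cite{BKK1,BKK2}, whose constant does not depend on the killing potential. In the parabolic case, products are replaced by convolutions in time, which cannot be cancelled from inequalities. We overcome this by doubling the space variable and then solving a moment problem.

\medskip
\noindent{\bf (b) Elliptic equations.} Under \eqref{H0} and $c\le0$, it is also shown in \cite{PV} that \eqref{El} has a unique solution with a given limit at infinity, and that this solution attracts the solutions of \eqref{P} pointwise. We obtain these facts, with uniform convergence, under the optimal condition \eqref{Hinf} (Theorem \ref{T5}).

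Precise statements are given in Subsection \ref{main}.

\section{Mathematical framework and results}
Throughout the paper we assume
\[
s\in(0,1),\quad N>2s,\quad a\in C(\R^N),\quad a>0,\quad c,f\in C_b(\R^N),
\]
and we write $\rho:=1/a$. Let $C_{N,s}|z|^{-N-2s}$ be the kernel of $\D$, and let
\[
G\mu(x):=\kappa_{N,s}\int|x-y|^{2s-N}d\mu(y)
\]
be its Green operator. The space $\Ls$ is defined by the norm $\|w\|_s:=\int|w|(1+|x|)^{-N-2s}dx$. The symbol $*$ denotes convolution in time, and $Iv(x,t):=\int_0^tv(x,r)\,dr$. Unless specified otherwise, $T$ is finite.

\begin{definition}
A \emph{solution} of \eqref{P} is a function $u\in C(\R^N\times[0,T))\cap L^1_{loc}([0,T);\Ls)$ such that $u(\cdot,0)=u_0$ and
\begin{equation}\label{weak}
\rho\,\partial_tu+\D u=\rho\,(cu+f)\quad\text{in }\mathcal D'(\R^N\times(0,T)).
\end{equation}
A solution of \eqref{El} is a time-independent solution of \eqref{weak}. For $T\in(0,\infty]$, we denote by $\K_T$ the cone of nonnegative solutions with $u_0=0$ and $f=0$, extended by zero for $t<0$.
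\end{definition}

For bounded functions this agrees with the viscosity notion used in \cite{PV}; see Lemma \ref{visc}.

Let $(X,\PP_x)$ be the stable process generated by $-\D$. Set
\[
A_r:=\int_0^r\rho(X_\theta)\,d\theta,\qquad \zeta:=A_\infty,\qquad Y_t:=X_{A^{-1}(t)}\quad(t<\zeta),\qquad m_t:=e^{\int_0^tc(Y_r)dr},
\]
\[
P_tw(x):=\E_x[m_t\,w(Y_t);\,t<\zeta],\qquad h(x):=\E_xe^{-\zeta}.
\]
The process $Y$ is generated by $-a\D$. Its exit times $\sigma_R$ from the balls $B_R=\{|x|<R\}$ increase to $\zeta$. We use Dynkin's formula and the following standard facts (see \cite{Book,BB}).

\begin{itemize}
\item[(P1)] For $\omega\ge0$, $\E_x\int_0^\infty\omega(X_r)dr=G\omega(x)$; hence $\E_x\zeta=G\rho(x)$. The mean exit time of $X$ from $B_R$ is at most $CR^{2s}$. The probability that $X$ visits $B_R$ tends to $0$ as $|x|\to\infty$.
\item[(P2)] A bounded random variable which is invariant under the time shifts of $X$ is a.s.\ equal to a constant independent of the starting point. In particular, either $\zeta<\infty$ a.s.\ for all $x$, or $\zeta=\infty$ a.s.\ for all $x$.
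\item[(P3)] (Ikeda--Watanabe formula.) For $x\in B_R$ and $\Phi\ge0$,
\[
\E_x\big[m_{\sigma_R}\Phi(Y_{\sigma_R},\sigma_R);|Y_{\sigma_R}|>2R\big]=C_{N,s}\,\E_x\int_0^{\sigma_R}m_r\,a(Y_r)\int_{|y|>2R}\frac{\Phi(y,r)}{|y-Y_r|^{N+2s}}\,dy\,dr.
\]
\item[(P4)] Let $\mathcal V\ge0$ and $F$ be continuous, let $\gamma\in\R$, and set
\[
w(x):=\E_x\Big[\int_0^\infty e^{-\int_0^r\mathcal V(X)}F(X_r)\,dr+\gamma\, e^{-\int_0^\infty\mathcal V(X)}\Big].
\]
If this expression is bounded when $F$ is replaced by $|F|$, then $w$ is continuous and $\D w+\mathcal Vw=F$ in $\mathcal D'(\R^N)$. In particular, $h$ is continuous.
\end{itemize}

We also need Titchmarsh's theorem \cite[Theorem 4.3.3]{Ho}: if $\mu,\nu$ are signed Radon measures on $[0,L)$ with $0\in\supp\nu$ and $\mu*\nu=0$ on $[0,L)$, then $\mu=0$. Vague convergence of measures on $[0,L)$ means convergence against $C_c((-\infty,L))$.

Finally, let $\Omega_j:=\{2^j\le|x|<2^{j+1}\}$ and $\Omega_j^*:=\Omega_{j-1}\cup\Omega_j\cup\Omega_{j+1}$. Define
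\[
\capa_a(\Omega_j):=\sup\Big\{\int\omega\,dx:\ 0\le\omega\le\frac{\mathbf 1_{\Omega_j}}a,\ G\omega\le1\Big\},\qquad
\W(a):=\sum_{j\ge0}\frac{\capa_a(\Omega_j)}{2^{j(N-2s)}}.
\]
The Riesz capacity $\capa(Z)$ is the supremum of the masses of the measures $\mu\ge0$ on $Z$ with $G\mu\le1$. A set $Z$ is \emph{thin at infinity} if $\sum_{j\ge0}2^{-j(N-2s)}\capa(Z\cap\Omega_j)<\infty$.

\subsection{Main results: existence, uniqueness and representation of solutions}\label{main}

\begin{theorem}\label{T1}
For any fixed $c$, $f$ and $T$, the following are equivalent.
\begin{itemize}
\item[(i)] Condition \eqref{Hinf} holds.
\item[(ii)] Whenever $g\in C([0,T])$ and $u_0\in C(\R^N)$ tends to $g(0)$ at infinity, problem \eqref{P} has exactly one solution satisfying \eqref{lim}, and this solution is bounded.
\item[(iii)] For some $u_0$, problem \eqref{P} has two distinct bounded solutions whose difference has a limit as $|x|\to\infty$ for a.e.\ $t$.
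\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
Let $u_0\in C_b(\R^N)$.
\begin{itemize}
\item[(i)] If $\W(a)=\infty$, problem \eqref{P} has exactly one bounded solution.
\item[(ii)] If $\W(a)<\infty$, for every bounded solution $u$ there is $g\in L^\infty(0,T)$ such that
\begin{equation}\label{trace}
\lim_{R\to\infty}\frac1{|B_R|}\int_{B_R}\int_0^T|u(x,t)-g(t)|\,dt\,dx=0.
\end{equation}
The map $u\mapsto g$ is a bijection from the bounded solutions onto $L^\infty(0,T)$.
\item[(iii)] If $\W(a)<\infty$, there is a set $Z$, thin at infinity and independent of $c,f,u_0,g$, with the following property. If $g\in C([0,T])$ and $u_0$ tends to $g(0)$ at infinity, then the solution with trace $g$ satisfies \eqref{lim} as $|x|\to\infty$ outside $Z$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T3}
Let $f=0$. There is a function $q:\R^N\times\R\to[0,\infty]$, vanishing for $t\le0$ and depending only on $N,s,a,c$, such that the following holds for every $T$.
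\begin{itemize}
\item[(i)] Every nonnegative solution of \eqref{P} has the form
\begin{equation}\label{rep}
u(x,t)=P_tu_0(x)+\int_{[0,T)}q(x,t-r)\,d\nu(r),
\end{equation}
where $\nu\ge0$ is a Radon measure on $[0,T)$. Either $q\equiv0$, or $q$ restricts to a nonzero element of $\K_L$ for some $L>0$ and $\nu$ is unique.
\item[(ii)] Conversely, for continuous $u_0\ge0$ and Radon $\nu\ge0$, the right-hand side of \eqref{rep} is a solution whenever it belongs to $L^1_{loc}([0,T);\Ls)$.
\item[(iii)] If $\W(a)<\infty$, we may take $q(x,t)\,dt=\E_x[m_\zeta;\zeta\in dt]$. Then $q*\nu\in\K_T$ for every $\nu$, and the averages of $q*\nu$ over $B_R$ converge vaguely to $\nu$ as $R\to\infty$.
\end{itemize}
In particular, nonnegative solutions are determined by $u_0$ if and only if $q\equiv0$.
\end{theorem}

\begin{theorem}\label{T4}
Suppose that $\sup_{\Omega_j}a\le C\inf_{\Omega_j}a$ for all $j\ge0$. Then each of the conditions \eqref{Hinf}, $\W(a)<\infty$ and $q\not\equiv0$ is equivalent to
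\begin{equation}\label{dini}
\int_{|x|>1}\frac{dx}{a(x)\,|x|^{N-2s}}<\infty.
\end{equation}
\end{theorem}

\begin{theorem}\label{T5}
Assume \eqref{Hinf} and $c\le0$.
\begin{itemize}
\item[(i)] For each $\gamma\in\R$, equation \eqref{El} has exactly one solution $U$ tending to $\gamma$ at infinity.
\item[(ii)] Let $g$ be bounded and uniformly continuous on $[0,\infty)$, and let $u_0\in C(\R^N)$ tend to $g(0)$ at infinity. Then Theorem \ref{T1}(ii) holds with $T=\infty$. If moreover $g(t)\to\gamma$ as $t\to\infty$, then $u(\cdot,t)\to U$ uniformly in $\R^N$.
\end{itemize}
Conversely, if $a\D U=1$ has a solution vanishing at infinity, then \eqref{Hinf} holds.
\end{theorem}

\begin{remark}\label{ex}
Theorem \ref{T4} and comparison show that \eqref{H0} implies \eqref{Hinf}. For general $a$,
\[
\eqref{Hinf}\ \Longrightarrow\ \W(a)<\infty\ \Longrightarrow\ q\not\equiv0,
\]
and neither implication can be reversed. For the first one, modify $a=(1+|x|)^{N+1}$ in the balls $B_{r_j}(2^je_1)$, $j\ge2$, so that $a\ge1$ everywhere and $a=1$ in $B_{r_j/2}(2^je_1)$. If $r_j=1$, then $\W(a)<\infty$ but \eqref{Hinf} fails. If $r_j=1/j$, then \eqref{Hinf} holds although $a\not\to\infty$. For the second one see Remark \ref{ex2}. When $a$ is irregular and $\W(a)=\infty$, we do not give an explicit test for $q\equiv0$.
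\end{remark}

\section{Construction of solutions}
Let $u$ be a solution. Let $u^\delta$ be a mollification of $u$ in time, and $u^{\delta,\e}$ a mollification of $u^\delta$ in space. Then $\D u^{\delta,\e}$ is the mollification in space of the continuous function $\rho(cu^\delta+f-\partial_tu^\delta)$. Letting $\e\to0$ first and then $\delta\to0$, we find smooth functions $u_n$ such that, for $0<t<T$,
\begin{equation}\label{appr}
\begin{gathered}
u_n\to u\quad\text{locally uniformly and in }L^1_{loc}((0,T);\Ls),\\
\partial_tu_n+a\D u_n-cu_n-f\to0\quad\text{locally uniformly.}
\end{gathered}
\end{equation}

\begin{lemma}
Let $u$ be a solution of \eqref{P} and let $t<T$. For $x\in B_R$,
\begin{equation}\label{FK}
u(x,t)=\E_x\Big[m_{t\wedge\sigma_R}\,u(Y_{t\wedge\sigma_R},t-t\wedge\sigma_R)+\int_0^{t\wedge\sigma_R}m_rf(Y_r)\,dr\Big].
\end{equation}
If $f=0$, then, with $C$ independent of $u$,
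\begin{equation}\label{loc}
\sup_{B_R\times[0,t]}|u|\le C\Big(\sup_{B_{2R}}|u_0|+\int_0^t\|u(\cdot,r)\|_s\,dr\Big).
\end{equation}
\end{lemma}

\begin{proof}
We may work on $[t_0,t]$ and let $t_0\downarrow0$ at the end. Dynkin's formula for $u_n$ gives \eqref{FK} in the limit: we use uniform convergence on $\overline B_{2R}$, and (P3) with convergence in $L^1((t_0,t);\Ls)$ outside it.

For \eqref{loc} we use a nonlinear maximum principle in the spirit of \cite{CV}. Let $d(x):=(4R^2-|x|^2)_+$ and $\chi:=d^{N+2s}$. Suppose that, at a fixed time, $\chi u_n$ has a positive maximum at $x_0$. Put $r:=\theta d(x_0)$, with $\theta=\theta(N,s,R)$ small. In $B_r(x_0)$ we have $u_n\le u_n(x_0)\chi(x_0)/\chi$ and $|D^2(\chi(x_0)/\chi)|\le Cd(x_0)^{-2}$. Splitting the singular integral at radius $r$, we get
\[
\D u_n(x_0)\ge (C^{-1}-C\theta^2)\,r^{-2s}u_n(x_0)-Cr^{-N-2s}\|u_n\|_s.
\]
For small $\theta$ this yields $\chi(x_0)\D u_n(x_0)\ge-C\|u_n\|_s$. Hence the Lipschitz function $M(t):=\max_x\chi u_n$ satisfies $M'\le\|c\|_\infty M+C\|u_n\|_s+o(1)$ a.e. We apply Gronwall's lemma, let $n\to\infty$, and repeat the argument for $-u$.
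\end{proof}

\begin{lemma}\label{visc}
A bounded continuous function solves the equation in \eqref{P} in the viscosity sense if and only if it satisfies \eqref{weak}.
\end{lemma}

\begin{proof}
If \eqref{weak} holds, the functions in \eqref{appr} are uniformly bounded, and the stability of viscosity solutions \cite{BI} applies.

Conversely, let $u$ be a viscosity solution and set
\[
w(x,t):=\sup_{y,r}\big\{u(y,r)-|x-y|^2/\e-|t-r|^2/\delta\big\}.
\]
We work in a compact subset of $\R^N\times(0,T)$, with $\delta$ small. The supremum is attained at a point $(y,r)$ with $|x-y|\le C\sqrt\e$ and $|t-r|\le C\sqrt\delta$, and $|\partial_tw|\le C/\sqrt\delta$. Up to a constant, a translate of $w$ touches $u$ from above at $(y,r)$. Since $w$ is semiconvex, it is twice differentiable at a.e.\ $(x,t)$, and there
\[
\rho(y)\,\partial_tw(x,t)+\D w(x,t)\le\rho(y)\big(c(y)u(y,r)+f(y)\big).
\]
So $\rho\,\partial_tw+\D w\le\rho(cw+f)+o(1)$ a.e., where $o(1)\to0$ uniformly as $\e\to0$ and then $\delta\to0$. We have $2w(x,t)-w(x+z,t)-w(x-z,t)\le C_\e\min\{|z|^2,1\}$, so by Tonelli's theorem the inequality also holds in $\mathcal D'$. In the limit we get one inequality in \eqref{weak}. The other follows by considering $-u$.
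\end{proof}

Fix $0\le\eta\in C_c^\infty((0,1))$ with $\int\eta=1$, and let $\eta_\delta:=\delta^{-1}\eta(\cdot/\delta)$.

\begin{lemma}\label{closed}
Let $v_n\in\K_T$ satisfy $\sup_nIv_n(\cdot,t)\in\Ls$ for each $t<T$. Suppose that $v_n(x,t)\,dt$ converges vaguely for every $x$. Then the limit is $v(x,t)\,dt$ for some $v\in\K_T$.
\end{lemma}

\begin{proof}
By \eqref{loc} the $v_n$ are locally uniformly bounded, so the limit has a density $v(x,\cdot)$. As $n\to\infty$, $v_n*\eta_\delta\to v*\eta_\delta$ pointwise. By dominated convergence this holds in $L^1_{loc}([0,T);\Ls)$, and hence locally uniformly, by \eqref{loc}. Thus $v*\eta_\delta\in\K_T$. As $\delta\to0$, $v*\eta_\delta\to v$ in $L^1_{loc}([0,T))$ for each $x$. Dominated convergence and \eqref{loc} again give locally uniform convergence, to a continuous version of $v$.
\end{proof}

\begin{proposition}\label{constr}
\begin{itemize}
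\item[(i)] For $u_0\in C_b(\R^N)$, the function $u_*:=P_tu_0+\int_0^tP_rf\,dr$ solves \eqref{P} for every $T$.
\item[(ii)] Let $f=0$ and let $u_0\ge0$ be continuous. Every nonnegative solution satisfies $u\ge P_tu_0$. If $P_tu_0\in L^1_{loc}([0,T);\Ls)$, then $P_tu_0$ is a solution.
\item[(iii)] If $\zeta<\infty$ a.s., then $\E_x[m_\zeta;\zeta\in dt]=q_0(x,t)\,dt$ for some $q_0\in\K_\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\mu_x(dt):=\E_x[m_\zeta;\zeta\in dt]$. For $\lambda>\|c\|_\infty$, the Laplace transforms in time of $u_*(x,\cdot)$ and $\mu_x$ have the form in (P4), with $\mathcal V=(\lambda-c)\rho$. The pairs $(F,\gamma)$ are $(\rho(u_0+f/\lambda),0)$ and $(0,1)$ respectively. So the transforms are continuous in $x$ and solve the transformed equations. By the uniqueness theorem for Laplace transforms, $u_*$ satisfies \eqref{weak}, and $\mu$ satisfies the equation with $f=0$ in $\mathcal D'(\R^N\times\R)$. By the continuity theorem, their mollifications in time are continuous.

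Since $\mu_x([0,t])\le e^{\|c\|_\infty t}$, Lemma \ref{closed} applied to $\mu*\eta_{1/n}$ gives (iii).

The solutions $u^\delta(x,t):=\int u_*(x,t+r)\eta_\delta(r)\,dr$ converge to $u_*$ pointwise and locally boundedly in time, because $u_*$ is right-continuous in $t$. Moreover $u^\delta(\cdot,0)\to u_0$ locally uniformly. Indeed, $a$ is locally bounded, so the probability that $Y$ leaves $B_r(x)$ before time $\delta$ tends to $0$ locally uniformly in $x$. By \eqref{loc} applied to differences, $u^\delta$ converges locally uniformly in $\R^N\times[0,\infty)$. This proves (i).

The inequality in (ii) follows from \eqref{FK} as $R\to\infty$. For the last claim, apply \eqref{loc} to the differences of the solutions $P_t(u_0\wedge n)$.
\end{proof}

\section{Proofs of existence and uniqueness results}
Let $0\le\omega\le\rho$, $\zeta_\omega:=\int_0^\infty\omega(X_r)dr$ and $h_\omega:=\E_xe^{-\zeta_\omega}$. If $\zeta_\omega<\infty$ a.s., then
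\[
1-e^{-\zeta_\omega}=\int_0^\infty\omega(X_r)e^{-\int_r^\infty\omega(X)}dr,
\]
and the Markov property gives
\begin{equation}\label{hG}
1-h_\omega=G(\omega h_\omega).
\end{equation}

\begin{proposition}\label{wiener}
We have $\zeta<\infty$ a.s.\ if and only if $\W(a)<\infty$. In that case the averages of $1-h$ over $B_R$ tend to $0$ as $R\to\infty$, and $h(x)\to1$ as $|x|\to\infty$ outside a set $Z$ which is thin at infinity. Moreover, \eqref{Hinf} holds if and only if $h\to1$ at infinity, and then $G\rho$ is bounded.
\end{proposition}

\begin{proof}
Let $\W(a)<\infty$ and $\omega_j:=\rho\mathbf 1_{\Omega_j}$. Each $\zeta_{\omega_j}$ is finite by (P1). By \eqref{hG}, $\omega_jh_{\omega_j}$ is admissible for $\capa_a(\Omega_j)$, and
\[
\E_0\big[1-e^{-\zeta_{\omega_j}}\big]=G(\omega_jh_{\omega_j})(0)\le C2^{-j(N-2s)}\capa_a(\Omega_j).
\]
So $\sum_j(1-e^{-\zeta_{\omega_j}})<\infty$ a.s., and therefore $\zeta<\infty$ a.s.

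Conversely, let $\zeta<\infty$ a.s.\ and $\mu:=\rho h\,dx$, so that $G\mu=1-h$. Since $G\mu(0)\le1$, dominated convergence gives
\[
\e(R):=\int\max\{R,|y|\}^{2s-N}d\mu(y)\to0\quad\text{as }R\to\infty.
\]
The average of $G\mu$ over $B_R$ is at most $C\e(R)$. Let $\mu_j$ be the restriction of $\mu$ to $\Omega_j^*$, and $|\mu_j|$ its mass. Then $\sum_j2^{-j(N-2s)}|\mu_j|<\infty$, and
\begin{equation}\label{split}
1-h\le G\mu_j+C\e(2^j)\quad\text{in }\Omega_j.
\end{equation}
For large $j$ we thus have $h+G\mu_j\ge1/2$ in $\Omega_j$. Any $\omega$ admissible for $\capa_a(\Omega_j)$ then satisfies
\[
\frac12\int\omega\,dx\le\int_{\Omega_j}\rho h\,dx+\int G\omega\,d\mu_j\le2|\mu_j|.
\]
Hence $\W(a)<\infty$.

Choose $\e_j\to0$ with $\sum_j2^{-j(N-2s)}|\mu_j|/\e_j<\infty$, and let $Z\cap\Omega_j:=\{x\in\Omega_j:G\mu_j>\e_j\}$. By the symmetry of $G$, $\capa(Z\cap\Omega_j)\le|\mu_j|/\e_j$, so $Z$ is thin. By \eqref{split}, $h\to1$ outside $Z$.

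Finally, $1-h\le\E_x\zeta=G\rho$, so \eqref{Hinf} implies $h\to1$. If $h\to1$, then $\zeta<\infty$ a.s.\ by (P2). So the continuous function $h$ is positive and $\inf h>0$. By \eqref{hG}, $G\rho\le(1-h)/\inf h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The solution $u_*$ is bounded. Let $u$ be any bounded solution, and let $v:=u-u_*$, extended by zero for $t<0$. If $\W(a)=\infty$, then \eqref{FK} gives $|v(x,t)|\le C\,\PP_x(\sigma_R\le t)\to0$ as $R\to\infty$. This proves (i). Assume from now on that $\W(a)<\infty$.

\smallskip
\noindent{\bf Claim 1:} $v=q_0*g$ for some $g\in L^\infty(0,T)$.

The function $V:=Iv$ is a bounded solution with zero data, and it is Lipschitz in $t$ uniformly in $x$. For fixed $t$ we have $a\D V(\cdot,t)=\Phi$, where $\Phi:=(cV-v)(\cdot,t)\in C_b(\R^N)$. Apply \eqref{FK} to this stationary equation. For each $b>0$, we find that
\[
V(Y_{b\wedge\sigma_n},t)+\int_0^{b\wedge\sigma_n}\Phi(Y_r)\,dr,\qquad n=1,2,\dots,
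\]
is a bounded martingale. Since $\zeta<\infty$, the sequence $V(Y_{\sigma_n},t)$ converges a.s. Its limit is shift invariant, so by (P2) it is a constant $\Gamma(t)$. Using rational $t$ and the Lipschitz bound, we see that a.s.\ the convergence is uniform in $t$, and that $\Gamma$ is Lipschitz and vanishes for $t\le0$. Letting $R\to\infty$ in \eqref{FK} for $V$, we get $V(x,t)=\E_x[m_\zeta\Gamma(t-\zeta);\zeta\le t]$. The claim follows with $g=\Gamma'$.

\smallskip
\noindent{\bf Claim 2:} for every $g\in L^\infty(0,T)$, the bounded solution $u=u_*+q_0*g$ satisfies \eqref{trace}.

We have
\begin{equation}\label{formula}
u(x,t)=\E_x\Big[m_tu_0(Y_t)\mathbf 1_{t<\zeta}+\int_0^{t\wedge\zeta}m_rf(Y_r)\,dr+m_\zeta\, g(t-\zeta)\mathbf 1_{\zeta\le t}\Big].
\end{equation}
For $\e\in(0,1)$, $\PP_x(\zeta>\e)\le2(1-h(x))/\e$. Splitting the expectation accordingly, we obtain
\begin{equation}\label{est}
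\begin{split}
|u(x,t)-g(t)|\le C\e+\frac C\e(1-h(x))&+\E_x\big[|g(t-\zeta)-g(t)|;\,\zeta\le t\wedge\e\big]\\
&+\E_x\big[|u_0(Y_t)-g(t)|;\,t<\zeta\le\e\big].
\end{split}
\end{equation}
The integrals in $t$ of the last two terms tend to $0$ with $\e$, uniformly in $x$, because translations are continuous in $L^1$. So \eqref{trace} follows from Proposition \ref{wiener}. The two claims prove (ii).

\smallskip
Now let $g$ and $u_0$ be as in (iii), and let $\omega_g$ be the modulus of continuity of $g$. For any $R$, the sum of the last two terms in \eqref{est} is at most
\[
2\omega_g(\e)+\sup_{|y|\ge R}|u_0(y)-g(0)|+C\,\PP_x(X\text{ visits }B_R).
\]
By (P1), $u(x_n,\cdot)\to g$ uniformly whenever $|x_n|\to\infty$ and $h(x_n)\to1$. Together with Proposition \ref{wiener}, this proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Assume (i). Then $\W(a)<\infty$ and $h\to1$, so the function \eqref{formula} satisfies \eqref{lim}, as just shown. Any solution satisfying \eqref{lim} is bounded on $\R^N\times[0,T']$ for $T'<T$, and has trace $g$. So it is unique by Theorem \ref{T2}(ii). Thus (ii) holds.

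To deduce (iii) from (ii), take $u_0=0$, with $g=0$ and with $g(t)=t$.

Assume (iii), and let $v$ be the difference of the two solutions. By Theorem \ref{T2} and its proof, $\W(a)<\infty$ and $v=q_0*g$ with $g\ne0$. By \eqref{trace}, the pointwise limit of $v$ equals $g(t)$ for a.e.\ $t$. Let $t_0$ be the infimum of the essential support of $g$. For small $\e>0$,
\[
\int_0^{t_0+\e}|v(x,t)|\,dt\le e^{\|c\|_\infty\e}\,\PP_x(\zeta\le\e)\int_0^{t_0+\e}|g|\,dt.
\]
As $|x|\to\infty$, the left-hand side tends to $\int_0^{t_0+\e}|g|\,dt>0$. Hence $\liminf_{|x|\to\infty}h\ge e^{-(1+\|c\|_\infty)\e}$. So $h\to1$, and (i) follows from Proposition \ref{wiener}.
\end{proof}

\section{Nonnegative solutions: proofs}
In this section $f=0$. Multiplying solutions by $e^{-\|c\|_\infty t}$, we may assume that $c\le0$. We abbreviate $v(x):=v(x,\cdot)$ in convolutions, and we set
\[
k_R(x,t):=\E_x\int_0^{t\wedge\sigma_R}m_r\,a(Y_r)\,dr,\qquad \Lambda_Rv(t):=\int_{|y|>2R}\frac{v(y,t)}{|y|^{N+2s}}\,dy.
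\]
For $x\in B_R$, the function $k_R(x,t)$ is nondecreasing in $t$ and positive for $t>0$.

\begin{proposition}\label{bhp}
There is $C_1=C_1(N,s)\ge2$ such that, for all $v\in\K_T$, $R>0$ and $|x|\le R/2$,
\begin{equation}\label{BH}
C_1^{-1}\,k_R(x)*\Lambda_Rv\le Iv(x)\le C_1\,k_R(x)*\Lambda_Rv\quad\text{on }[0,T).
\end{equation}
Moreover, if $Iv(x_0,t)=0$ for some $x_0$, then $Iv(\cdot,t)\equiv0$.
\end{proposition}

\begin{proof}
All constants in this proof depend only on $N$ and $s$. Let $V:=Iv\in\K_T$. Since $\D V(\cdot,t)=\rho(cV-v)\le0$, for $|z|<r$ the value $V(z,t)$ is at most its Poisson integral
\[
C\int_{|y|>r}\frac{(r^2-|z|^2)^s}{(|y|^2-r^2)^s}\,\frac{V(y,t)}{|z-y|^N}\,dy.
\]
Averaging over $r\in(3R,4R)$, we obtain
\begin{equation}\label{sub}
V(z,t)\le CR^{2s}\Lambda_RV(t)\quad\text{for }|z|\le2R.
\end{equation}
Next, let $0\le\psi\le1$ be smooth, with $\psi=0$ in $\overline B_{1/2}$ and $\psi=1$ outside $B_1$. Since $c\le0$, Dynkin's formula for $\psi(\cdot/R)$ gives
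\begin{equation}\label{exit}
\E_x[m_{\sigma_R};\sigma_R\le t]\le CR^{-2s}k_R(x,t)\quad\text{for }|x|\le R/2.
\end{equation}

By \eqref{FK}, $V(x,t)=\E_x[m_{\sigma_R}V(Y_{\sigma_R},t-\sigma_R)]$. By (P3), the contribution of $\{|Y_{\sigma_R}|>2R\}$ is comparable to
\[
\int_0^t\Lambda_RV(t-r)\,k_R(x,dr)=(k_R(x)*\Lambda_Rv)(t).
\]
By \eqref{sub}, the remaining contribution is at most
\[
CR^{2s}\E_x[m_{\sigma_R}\Lambda_RV(t-\sigma_R)]=CR^{2s}\int_0^t\E_x[m_{\sigma_R};\sigma_R\le t-r]\,\Lambda_Rv(r)\,dr.
\]
By \eqref{exit}, this is at most $C(k_R(x)*\Lambda_Rv)(t)$. So \eqref{BH} holds.

If $V(x_0,t)=0$, then \eqref{BH} gives $\Lambda_RV(t)=0$ for all large $R$, and \eqref{sub} gives $V(\cdot,t)\equiv0$.
\end{proof}

The next result turns these inequalities into an identity.

\begin{proposition}\label{sym}
There is $\vartheta=\vartheta(N,s)\in(0,1/2)$ such that, for all $v,w\in\K_T$ and $x,y\in\R^N$,
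\begin{equation}\label{id}
v(x)*w(y)=w(x)*v(y)\quad\text{on }[0,\vartheta T).
\end{equation}
\end{proposition}

\begin{proof}
Let $F(x,y,t)$ belong to $\K_T$ as a function of $(x,t)$ for each $y$, and as a function of $(y,t)$ for each $x$. Take $R\ge2\max\{|x|,|y|\}$ and apply \eqref{BH} in each variable. We find that $I^2F(x,y)$ is comparable, with constants $C_1^{\pm2}$, to
\[
k_R(x)*k_R(y)*\iint_{|x'|,|y'|>2R}\frac{F(x',y')}{(|x'||y'|)^{N+2s}}\,dx'dy'.
\]
This expression is symmetric in $x$ and $y$. Therefore
\begin{equation}\label{swap}
I^2F(x,y)\le C_1^4\,I^2F(y,x)\quad\text{for all }x,y.
\end{equation}

Set
\[
S(x,y):=v(x)*w(y)+w(x)*v(y),\qquad D(x,y):=v(x)*w(y)-w(x)*v(y),
\]
and $\beta:=(C_1^4-1)/(C_1^4+1)$. Then $S$ is symmetric and $D$ is antisymmetric. We claim that
\begin{equation}\label{iter}
|I^{2n}D|\le\beta^nI^{2n}S\quad\text{for all }n\ge0.
\end{equation}
This is clear for $n=0$. If it holds for $n$, we may apply \eqref{swap} to $F:=\beta^nI^{2n}S+I^{2n}D\ge0$, and we get
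\[
I^{2n+2}(\beta^nS+D)\le C_1^4\,I^{2n+2}(\beta^nS-D).
\]
This says that $I^{2n+2}D\le\beta^{n+1}I^{2n+2}S$. Exchanging $x$ and $y$ completes the induction.

Fix $x,y$ and $t<T$. By \eqref{iter},
\[
\Big|\int_0^tz^{2n-1}D(t-z)\,dz\Big|\le\beta^n\int_0^tz^{2n-1}S(t-z)\,dz\le C(\beta t^2)^n\qquad(n\ge1).
\]
These integrals are the Laurent coefficients at infinity of
\[
\xi\mapsto\int_0^t\frac{zD(t-z)}{\xi-z^2}\,dz.
\]
So this function extends holomorphically to $\{|\xi|>\beta t^2\}$. By Stieltjes inversion, $D(t-z)=0$ for $\sqrt\beta\,t<z<t$. Letting $t\uparrow T$, we obtain \eqref{id} with $\vartheta:=1-\sqrt\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Proposition \ref{constr}(ii), every nonnegative solution is the sum of $P_tu_0$ and an element of $\K_T$. If all the cones $\K_T$ are trivial, we take $q\equiv0$.

Otherwise, by the last assertion of Proposition \ref{bhp} and a shift in time, there is $w\in\K_{T_0}$, $T_0<\infty$, with $Iw>0$ in $\R^N\times(0,T_0)$. Put
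\[
L:=\vartheta T_0,\qquad \ell_Rv:=k_R(0,L/2)\,\Lambda_Rv.
\]
We identify $\ell_Rv$ with the measure $\ell_Rv(t)\,dt$. For $v\in\K_{T_0}$, \eqref{BH} gives
\begin{equation}\label{mass}
C_1^{-1}Iv(0,L/2)\le\int_0^{L/2}\ell_Rv\,dt\le\int_0^L\ell_Rv\,dt\le C_1\,Iv(0,3L/2).
\end{equation}
Integrating \eqref{id} in $y$, we get for $v_1,v_2\in\K_T$
\begin{equation}\label{id2}
v_1(x)*\ell_Rv_2=v_2(x)*\ell_Rv_1\quad\text{on }[0,\vartheta T).
\end{equation}

\smallskip
\noindent{\bf Step 1: localization in time.} Let $\e$ run through a sequence in $(0,L/2)$ tending to $0$. Define $w_\e:=w$ for $t\le\e$, and $w_\e(\cdot,t):=P_{t-\e}w(\cdot,\e)$ for $t>\e$. By Proposition \ref{constr}(ii), $w_\e\in\K_{T_0}$ and $w_\e\le w$. By \eqref{mass} and a diagonal argument, there is $R_n\to\infty$ such that
\[
\ell_{R_n}w\to\mu,\qquad \ell_{R_n}w_\e\to\mu_\e\quad\text{vaguely on }[0,L),\qquad 0\ne\mu_\e\le\mu.
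\]

We show that $\mu_\e$ is supported in $[0,\e]$. For $\e<t<T_0$, the strong Markov property gives
\[
\E_0\big[m_{\sigma_R}w_\e(Y_{\sigma_R},t-\sigma_R);\,\sigma_R\le t-\e\big]=\E_0\big[m_{t-\e}\,w(Y_{t-\e},\e);\,\sigma_R\le t-\e<\zeta\big].
\]
The right-hand side is at most $w(0,t)$, and tends to $0$ as $R\to\infty$. By (P3), the integral of the left-hand side over $t\in(\e,3L/2)$ is at least
\[
C^{-1}\int_\e^{3L/2}k_R(0,3L/2-r)\,\Lambda_Rw_\e(r)\,dr\ge C^{-1}\int_\e^L\ell_Rw_\e\,dr.
\]
Hence $\mu_\e((\e,L))=0$. As $0\ne\mu_\e\le\mu$ for all $\e$, it also follows that $0\in\supp\mu$.

\smallskip
\noindent{\bf Step 2: the kernel for short times.} Let $q_\e:=w_\e/|\mu_\e|$ and $\bar\mu_\e:=\mu_\e/|\mu_\e|$. Passing to the limit in \eqref{id2}, we get
\[
q_\e(x)*\mu=w(x)*\bar\mu_\e\quad\text{on }[0,L).
\]
Therefore $\mu([0,t'-t])\,Iq_\e(x,t)\le Iw(x,t')$ for $t<t'<L$. Since $\bar\mu_\e\to\delta_0$, every vague limit point $\lambda$ of $q_\e(x,t)\,dt$ satisfies $\lambda*\mu=w(x)$. By Titchmarsh's theorem there is only one limit point. So Lemma \ref{closed} applies, and yields $q\in\K_L$ with
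\[
q(x)*\mu=w(x)\quad\text{on }[0,L).
\]
In particular $Iq>0$ for $0<t<L$. Moreover $(\ell_{R_n}q)*\mu=\ell_{R_n}w\to\mu$. Thus the measures $\ell_{R_n}q$ have locally bounded masses, and Titchmarsh's theorem gives
\begin{equation}\label{dirac}
\ell_{R_n}q\to\delta_0\quad\text{vaguely on }[0,L).
\end{equation}

\smallskip
\noindent{\bf Step 3: representation for short times.} Let $v\in\K_T$. On $[0,\vartheta\min\{T,L\})$ we have $q(x)*\ell_{R_n}v=v(x)*\ell_{R_n}q$. By \eqref{dirac}, the right-hand side tends to $v(x)$, locally boundedly. Since $Iq>0$, the measures $\ell_{R_n}v$ have locally bounded masses on that interval. Any vague limit point $\nu$ satisfies
\begin{equation}\label{short}
v=q*\nu\quad\text{for }t<\vartheta\min\{T,L\}.
\end{equation}

Now fix $r\in(0,\vartheta L)$. Apply this to the function $v\in\K_L$ that equals $0$ for $t\le r$ and $q(\cdot,t)-P_{t-r}q(\cdot,r)$ for $t>r$. Since $\ell_{R_n}v$ vanishes on $[0,r]$ and is at most $\ell_{R_n}q$, \eqref{dirac} gives $\nu=0$. Therefore
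\begin{equation}\label{semi}
q(\cdot,t)=P_{t-r}\,q(\cdot,r)
\end{equation}
for $0<r<t<\vartheta L$. For $t\ge\vartheta L$ we redefine $q$ by \eqref{semi}, with any $r<\vartheta L$, allowing the value $\infty$. By the semigroup property, the choice of $r$ is immaterial and \eqref{semi} holds for all $0<r<t$. Formula \eqref{short} is unaffected.

\smallskip
\noindent{\bf Step 4: proof of (i).} We first prove uniqueness. Suppose that $q*\nu=q*\nu'$ is finite on a time interval starting at $0$, and that $\nu\ne\nu'$ there. Let $t_0:=\min\supp(\nu-\nu')$. Subtracting the common part before $t_0$, we get $q(0)*(\nu-\nu')=0$ on a right neighbourhood of $t_0$. This contradicts Titchmarsh's theorem.

For existence, let $v\in\K_T$ and $T'<T$. Put $\tau:=\frac\vartheta2\min\{T-T',L\}$. Suppose that $v=q*\nu$ for $t\le t_1$, where $t_1\le T'$ and $\nu$ is a finite measure on $[0,t_1)$; this is trivially true for $t_1=0$. By \eqref{semi},
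\[
P_{t-t_1}v(\cdot,t_1)=(q*\nu)(\cdot,t)\quad\text{for }t\ge t_1.
\]
The function $t\mapsto v(\cdot,t_1+t)-P_tv(\cdot,t_1)$ belongs to $\K_{T-t_1}$. By \eqref{short}, it equals $q*\nu'$ on $[0,\tau]$, for a finite measure $\nu'$ on $[0,\tau)$. So the representation extends to $t\le t_1+\tau$. After finitely many steps it covers $[0,T']$. By uniqueness we may let $T'\uparrow T$.

\smallskip
\noindent{\bf Step 5: proof of (ii) and (iii).} In (ii), $P_tu_0$ is a solution by Proposition \ref{constr}(ii). Let $\nu\neq0$ and $t_0:=\min\supp\nu$. The integrability of $q*\nu$ forces $q\in L^1_{loc}([0,T-t_0);\Ls)$. Then $q\in\K_{T-t_0}$, by \eqref{semi} and Proposition \ref{constr}(ii). Hence $q*\nu\in\K_T$.

If $\W(a)<\infty$, then $0\ne q_0\in\K_\infty$, so $q_0=q*\nu$ for some $\nu$ on $[0,\infty)$. By the Markov property, $q_0(0,r+t)=P_tq_0(\cdot,r)(0)$ for a.e.\ $r,t>0$. In view of \eqref{semi}, this means that
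\[
\int_{[r,\infty)}q(0,r+t-r')\,d\nu(r')=0\quad\text{for a.e. }r,t>0.
\]
Integrating in $t$, we see that $\nu$ is a multiple of $\delta_0$. So we may normalize $q=q_0$. By Proposition \ref{wiener}, the averages of $q_0(x,t)\,dt$ over $B_R$ tend vaguely to $\delta_0$, and (iii) follows.

Finally, if $q\not\equiv0$, then $q*\delta_r$ is a nonzero element of $\K_T$ for $r$ close to $T$. This gives the last assertion of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $b_j:=2^{2sj}/\inf_{\Omega_j}a$. By hypothesis and the continuity of $a$, the ratios $b_{j+1}/b_j$ are bounded above and away from zero. Condition \eqref{dini} means that $\sum b_j<\infty$. For $|x|\ge2$,
\[
G\rho(x)\le C|x|^{2s-N}+C\sum_{j\ge0}b_j\min\{1,(2^j/|x|)^{N-2s}\}.
\]
So \eqref{dini} implies \eqref{Hinf}, which implies $\W(a)<\infty$, which implies $q\not\equiv0$.

It remains to show that $q\not\equiv0$ implies $\sum b_j<\infty$. Let $w\in\K_{T_0}$ be as in the previous proof, and let $V:=Iw$ and $\e:=T_0/4$.

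\smallskip
\noindent{\bf Claim 1:} $\sum1/b_j=\infty$.

By (P1), $k_{2R}(z,t)\le\min\{CR^{2s},\,t\sup_{B_{2R}}a\}$ for all $z$. The strong Markov property at $\sigma_R$ and \eqref{exit} then give
\begin{equation}\label{doub}
k_{2R}(0,t)\le k_R(0,t)\Big(1+C\min\big\{1,\;tR^{-2s}\sup_{B_{2R}}a\big\}\Big).
\end{equation}
If $\sum1/b_j<\infty$, then $\sum_j2^{-2sj}\sup_{B_{2^{j+1}}}a<\infty$, so $k_R(0,\e)$ stays bounded as $R\to\infty$. By \eqref{BH}, $V(0,\e)\le C_1k_R(0,\e)\Lambda_RV(\e)\to0$, a contradiction.

\smallskip
\noindent{\bf Claim 2:} $\sum\min\{b_j,1/b_j\}<\infty$.

For $j\ge3$ let $R:=2^{j-2}$, $R':=2^{j+3}$ and
\[
\Psi_j(y,t):=\E_y\int_0^\zeta m_r\,\mathbf 1_{\Omega_j^*}(Y_r)\,V(Y_r,t-r)\,dr.
\]
By Proposition \ref{constr}(ii), $\sum_j\Psi_j(0,3\e)\le9\e V(0,3\e)<\infty$.

We now bound $\Psi_j$ from below, with constants independent of $j$. Let $\sigma^z$ be the exit time of $Y$ from $B_R(z)$. By the scaling of $X$,
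\[
\E_z[\e\wedge\sigma^z]\ge C^{-1}\min\{b_j,1\}\quad\text{for }z\in\Omega_j^*.
\]
Hence $k_{R'}(z,\e)\ge C^{-1}R^{2s}\min\{1,1/b_j\}$, and \eqref{BH} gives
\[
V(z,t)\ge C^{-1}R^{2s}\min\{1,1/b_j\}\,\Lambda_{R'}V(t-\e)\quad\text{for }z\in\Omega_j^*.
\]
If $y\in\Omega_j$, then $B_R(y)\subset\Omega_j^*$. Integrating up to time $\e\wedge\sigma^y$, we get
\[
\Psi_j(y,t)\ge C^{-1}R^{2s}\min\{b_j,1/b_j\}\,\Lambda_{R'}V(t-2\e)\quad\text{for }y\in\Omega_j.
\]
Apply the strong Markov property at $\sigma_R$, and use (P3) for the jumps into $\Omega_j$. This yields
\[
\Psi_j(0,3\e)\ge C^{-1}\min\{b_j,1/b_j\}\,\big(k_R(0)*\Lambda_{R'}w\big)(\e).
\]
By \eqref{doub}, $k_{R'}(0,\cdot)\le Ck_R(0,\cdot)$. So by \eqref{BH} the last convolution is at least $C^{-1}V(0,\e)>0$. Claim 2 follows.

\smallskip
Since consecutive $b_j$ are comparable, Claim 2 forces $b_j\to0$ or $b_j\to\infty$. The second case would give $\sum1/b_j<\infty$, against Claim 1. Hence $\sum b_j<\infty$.
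\end{proof}

\begin{remark}\label{ex2}
For irregular $a$, bounded solutions can be unique while nonnegative ones are not. Let $a:=(1+(x_1)_+)^{3s}$. Since $a=1$ on a half-space, $\W(a)=\infty$.

Recall that $\D(x_1)_+^s=-C|x_1|^{-s}\mathbf 1_{\{x_1<0\}}$. Set
\[
\phi(x):=1+\int(x_1+r)_+^s\,\eta(r)\,dr,\qquad c:=\frac{a\,\D\phi}{\phi}.
\]
Then $c\in C_b(\R^N)$ vanishes for $x_1\ge0$, and $\phi$ is a stationary solution. So $\phi-P_t\phi\in\K_\infty$.

For $K\geq1$ large, the function $\psi:=(x_1)_+^s-K\mathbf 1_{\{x_1>0\}}$ satisfies
\[
-a\D\psi=CK\,a\,x_1^{-2s}\ge\psi\quad\text{in }\{x_1>0\}.
\]
Moreover $\psi\le\phi$, and $\psi\le0$ for $x_1\le1$. Let $\sigma$ be the exit time from $B_R\cap\{x_1>1\}$. Dynkin's formula for $e^{-r}\psi(Y_r)$ gives
\[
\psi(x)\le e^{-t}\,\E_x[\phi(Y_t);t<\sigma]+\E_x[\phi(Y_\sigma);\sigma=\sigma_R\le t].
\]
Since $m=1$ up to time $\sigma$, letting $R\to\infty$ and using \eqref{FK} we get $\psi\le e^{-t}\phi+(\phi-P_t\phi)$. For large $x_1$ and $t$ this gives $\phi-P_t\phi>0$. Hence $q\not\equiv0$.
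\end{remark}

\section{Asymptotic behaviour of solutions: proofs}

\begin{proof}[Proof of Theorem \ref{T5}]
By Proposition \ref{wiener}, $M:=\sup_x\E_x\zeta$ is finite. Since $c\le0$, we have $m_t\le1$. By (P4), the function
\[
U(x):=\E_x\Big[\gamma\,m_\zeta+\int_0^\zeta m_rf(Y_r)\,dr\Big]
\]
solves \eqref{El}. Moreover $|U-\gamma|\le(|\gamma|\,\|c\|_\infty+\|f\|_\infty)\,G\rho$, which tends to $0$ at infinity.

Let $u$ be given by \eqref{formula} for all $t\geq0$. The term containing $f$ is at most $\|f\|_\infty G\rho$ in absolute value. The other terms are bounded and satisfy \eqref{est} with a constant independent of $T$. Hence $u$ is bounded and, since $g$ is uniformly continuous, \eqref{lim} holds uniformly on $[0,\infty)$. Uniqueness follows from Theorem \ref{T1}.

The Markov property gives $\E_x(\zeta-t)_+\le M\,\PP_x(\zeta>t)$, and $\PP_x(\zeta>t/2)\le2M/t$. Therefore
\[
\|u(\cdot,t)-U\|_\infty\le\frac{2M}t\big(\|u_0\|_\infty+\|g\|_\infty+|\gamma|+M\|f\|_\infty\big)+\sup_{r\ge t/2}|g(r)-\gamma|.
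\]
This proves (ii). Any solution of \eqref{El} with limit $\gamma$ is a stationary solution with $g\equiv\gamma$, so the same estimate gives the uniqueness in (i).

Finally, let $a\D U=1$ with $U\to0$ at infinity. By \eqref{FK}, $U(x)=\E_x[U(Y_{t\wedge\sigma_R})+t\wedge\sigma_R]$. Letting $t\to\infty$ and then $R\to\infty$, we get $U=G\rho$. So \eqref{Hinf} holds.
\end{proof}

\begin{remark}
The uniform continuity of $g$ cannot be dropped from Theorem \ref{T5}(ii), and it is also needed in \cite[Theorem 2.8]{PV}. Indeed, let $u_0=0$ and $f=0$. Then $u(x,\cdot)=q_0(x,\cdot)*g$ with $q_0(x,\cdot)\in L^1(\R)$, so $u(x,\cdot)$ is uniformly continuous. Such functions cannot converge uniformly on $[0,\infty)$ to $g(t)=\sin t^2$.
\end{remark}

\end{document}
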